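# On the entropy of the Viana-Bray model at large connectivity

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The entropy per spin of the $\pm1$ Viana-Bray model with average connectivity $p$ is proved to be of order $T^2/p$, from above and from below, at all temperatures between an arbitrary fixed $T_0>0$ and $\sqrt p$. In particular the zero temperature entropy is at most $C/p$, whereas that of the discrete replica symmetric solution tends to a positive constant. This behavior comes from a linear pseudogap in the distribution of local fields, which is also established. No replica ansatz is used. At $T=0$ itself the lower bound obtained, $\exp(-C\sqrt p)$, does not match the upper one.

The low temperature entropy has long served as a test for solutions of mean field spin glasses. For the Viana-Bray (VB) model [1], de Almeida [2] found that the replica symmetric solution made only of delta functions is unstable. He also found that its zero temperature entropy approaches a positive constant at large connectivity $p$, in disagreement with the Sherrington-Kirkpatrick (SK) limit [3]. This leaves open what the entropy really is. Numerical work on Bethe lattices of even connectivity suggests a decay as $1/p$ [4], while the expansion of [5] led its authors to expect a residual entropy only beyond that order. For the SK model, stability arguments and the Parisi equations predict a linear pseudogap in the local fields and an entropy proportional to $T^2$ [6-9].

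On the rigorous side, the free energy of the VB model is now known to be given by the Mézard-Parisi formula [10], but to our knowledge the size of the entropy has not been extracted from it. Interpolation with the SK model [11,12] has an error of order $p/T^4$ in the logarithm of the partition function per spin, which exceeds $T^2/p$ for $T\ll p^{1/3}$. The zero temperature entropy is known to be positive [13], and isolated sites give the lower bound $e^{-p}\ln2$. In this note the order of the entropy is determined down to any fixed positive temperature, and the bound $C/p$ is proved at $T=0$.

The model has the Hamiltonian

$$H=\sum_{i<j}J_{ij}\sigma_i\sigma_j \qquad (1)$$

where $\sigma_i=\pm1$ $(i=1,\dots,N)$, and the independent couplings satisfy

$$\Pr(J_{ij}=1)=\Pr(J_{ij}=-1)=\frac p{2N},\qquad \Pr(J_{ij}=0)=1-\frac pN. \qquad (2)$$

Let $\mu=e^{-\beta H}/Z$ be the Gibbs measure at $T=1/\beta$ and $Ns_N(T)$ its entropy, so that $Ns_N(0)$ is the logarithm of the number of ground states. For $\sigma$ drawn from $\mu$, let $h_i=-\sigma_i\sum_jJ_{ij}\sigma_j$ be the instantaneous local field and $n_N(x)$ the fraction of sites with $|h_i|\le x$. "With high probability" and the symbol $o(\cdot)$ refer to $N\to\infty$ with everything else fixed. Our main result is the following.

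*For every $T_0>0$ there are constants $c,C>0$ such that, for all $p\ge1$ and $T_0\le T\le\sqrt p$, with high probability*

$$c\,\frac{T^2}p\le s_N(T)\le C\,\frac{T^2}p, \qquad (3)$$

$$c\,\frac{x^2}p\le n_N(x)\le C\,\frac{x^2}p\qquad\text{for each } CT\le x\le\sqrt p. \qquad (4)$$

*At $T=0$, with $\sigma$ a uniformly chosen ground state and $C$ an absolute constant, with high probability*

$$s_N(0)\le\frac Cp,\qquad n_N(x)\le C\,\frac{x^2}p\quad\text{for each }x\ge1, \qquad (5)$$

*and moreover*

$$\liminf_{N\to\infty}\mathrm E\,s_N(0)\ge e^{-C\sqrt p}. \qquad (6)$$

The proof first bounds the number of spins in small fields. It then shows that two Gibbs samples differ mainly on such spins, which gives the upper bound in (3). The lower bound follows because only differences between samples can deplete the small fields. Below, $c$ and $C$ depend only on $T_0$ and may change from line to line.

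Two standard facts are needed. Since $\mathrm Ee^{tH}\le e^{pNt^2/2}$ for $|t|\le1$, a union bound with $t=\pm1/\sqrt p$ gives $\max_\sigma|H|\le2\sqrt p\,N$ with high probability. Also, $N^{-1}\ln Z$ is convex in $\beta$ and has variance $O(1/N)$ by the Efron-Stein inequality. We may therefore work along a subsequence on which it converges in probability, for all $\beta$, to a convex function $\psi$. Put $s_\pm(T)=\psi(\beta)-\beta\psi'(\beta\mp0)$. Markov's inequality applied to $e^{\pm tH}$ gives, with high probability,

$$s_--o(1)\le-N^{-1}\ln\mu(\sigma)\le s_++o(1), \qquad (7)$$

and the same bounds hold for $s_N(T)$. By convexity $s_+(T)\le s_-(T')$ for $T<T'$, and $s_-=s_+$ except at countably many temperatures.

It is convenient to use the gauge of the sampled configuration, as in [14]. Let $K_{ij}=-J_{ij}\sigma_i\sigma_j$, so that $h_i=\sum_jK_{ij}$. For a set $S$ of sites, write $h(S)$ and $|h|(S)$ for the sums of $h_i$ and $|h_i|$ over $S$, and $K(S)$ for the sum of $K_{ij}$ over pairs inside $S$. Flipping $S$ raises the energy by $2D(S)$, where

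$$D(S)=h(S)-2K(S),\qquad W(K):=\mu(\sigma)=\Big(\sum_Se^{-2\beta D(S)}\Big)^{-1}. \qquad (8)$$

By the symmetry of (2), the law of $K$ is (2) multiplied by $2^NW(K)$.

Let $\tau$ be a second sample from $\mu$, with average $\langle\cdot\rangle$. Let $R$ be the smaller of the two sets on which $\sigma$ and $\tau$ agree or disagree. Given $K$, the probability that $R=S$ is at most $2We^{-2\beta D(S)}\le e^{-2\beta D(S)}$. Let $\pi_{ij}$ be the probability, given $K$, that exactly one of $i,j$ lies in $R$, and put $\pi_i=N^{-1}\sum_j\pi_{ij}$. Then

$$\pi_{ij}\le\pi_i+\pi_j,\qquad \pi_i=\Big\langle 1_{i\in R}\Big(1-\frac{|R|}N\Big)+1_{i\notin R}\frac{|R|}N\Big\rangle\ge\tfrac12\langle1_{i\in R}\rangle. \qquad (9)$$

Changing $K_{ij}$ by $\pm1$ multiplies $W$ by $w^\pm_{ij}=[1+(e^{\mp2\beta}-1)\pi_{ij}]^{-1}$. For $T\ge T_0$,

$$w^-_{ij}\le1\le w^+_{ij}\le C,\qquad c\beta\pi_{ij}\le|w^\pm_{ij}-1|\le C\beta\pi_{ij}. \qquad (10)$$

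We do not assume that the distribution of the $h_i$ is self-averaging, and use the following device instead. List as $X_1,X_2,\dots$ the fractions of sites with $h_i=h$, for integer $h$, together with the quantities

$$Y_N(\delta)=N^{-1}\max_{|S|\le\delta N}\big[2K(S)-\tfrac12|h|(S)\big]$$

for rational $\delta\in(0,1)$. Each $X_m$ is tight and changes by at most $3/N$ when one coupling changes by one unit. Pass to a subsequence on which $(X_m)$ converges in law, and let $z$ be any point in the support of the limit. Multiply the law of $K$ by

$$\exp\Big[-\lambda_N\sum_m2^{-m}\min(1,|X_m-z_m|)\Big]$$

and normalize. If $\lambda_N\to\infty$ slowly enough, then $X_m\to z_m$ in probability. The ratio of the probabilities of two arrays differing in one coupling is altered only by a factor $1+o(1)$.

The new density is at most $e^{\lambda_N}$, so by slowing $\lambda_N$ further we can keep any countable list of limits that held before. We keep (7) for both $\sigma$ and $\tau$, the bound on $H$, the $L^1$ convergence of the empirical degree distribution and of its mean, and the fact that the mean number of triangles is $o(N)$. Until the return to the original law below, $\mathrm E$ and $\Pr$ refer to the modified one.

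Denote the limiting distribution of the $h_i$ by $P(h)$ and the limit of $Y_N(\delta)$ by $Y(\delta)$, and define

$$F(x)=\sum_hP(h)e^{-|h|/x},\qquad M(x)=\frac{pF(x)}{x^2},\qquad g_i=e^{-|h_i|/x}.$$

Reversing all bonds at site $i$ changes the sign of $h_i$ and multiplies $W$ by $e^{-2\beta h_i}$. Hence $P(-h)=e^{-2\beta h}P(h)$. Together with $\sum_ih_i=-2H\le4\sqrt p\,N$, this gives

$$\sum_{h\le0}P(h)\le F(T),\qquad \sum_{h<0}|h|P(h)\le\tfrac12TF(T),\qquad \sum_h|h|P(h)\le5\sqrt p. \qquad (11)$$

The role of an equation of motion is played by a discrete integration by parts. Let $K^\pm$ be $K$ with $K_{ij}$ changed by $\pm1$. Comparing the probabilities of an array with and without the bond $ij$, we get for uniformly bounded functions $\phi_{ij}$

$$\mathrm E\sum_{i<j}1_{K_{ij}=\pm1}\,\phi_{ij}(K)=\frac p{2N}\,\mathrm E\sum_{i<j}w_{ij}^\pm\,\phi_{ij}(K^\pm)+o(N). \qquad (12)$$

Pairs that are already occupied contribute only $O(1)$ to the right side.

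Call a bounded nonnegative function $a$-slow, with $a\le1$, if a unit change of any coupling multiplies it by a factor between $e^{-a}$ and $e^a$. For $a$-slow $\phi_{ij}$, subtraction of the two identities (12) gives

$$\mathrm E\sum_{i<j}K_{ij}\phi_{ij}=\frac p{2N}\,\mathrm E\sum_{i<j}\big[w_{ij}^+-w_{ij}^-+O(a)\big]\phi_{ij}+o(N). \qquad (13)$$

For $\phi_{ij}=\phi_i+\phi_j$ the left side is $\mathrm E\sum_ih_i\phi_i$. Thus (10) yields, for $a$-slow $\phi_i$,

$$\beta\,\mathrm E\sum_i\pi_i\phi_i\le C\,\mathrm E\sum_i\Big(a+\frac{|h_i|}p\Big)\phi_i+o(N). \qquad (14)$$

The first step is to show that, for a sufficiently large constant $C_1$,

$$M(x)\le C\qquad\text{for all }x\ge x_1:=C_1\max\{T,(pTs_+)^{1/3}\}. \qquad (15)$$

The idea is the many-spin stability argument of [7,9], made rigorous with a local random choice of spins reminiscent of [15]. Let $x$ maximize $M$ on $[x_1,\infty)$, so that $F(2x)\le4F(x)$. Suppose that $M(x)\ge L$, with $L\ge2$ to be chosen, and put $\delta=x^2/p$ and $\kappa=1/M(x)=\delta/F(x)$.

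Give each site type 1 or type 2 by a fair coin. Put each site $j$ of type 1 in a set $S_1$ independently with probability $\kappa g_j$. For $i$ of type 2, let $\xi_i=\sum_{j\in S_1}K_{ij}$. Given $K$ and the types, $\xi_i$ is a sum of independent terms bounded by one. Its variance is $V_i\ge U_i/2$, where $U_i$ is the sum of $\kappa g_j$ over the neighbors $j$ of type 1.

Let $\mathcal E_i$ be the event that $\xi_i$ lies in the top fraction $1/L$ of this conditional distribution, with ties broken independently at random. On $\mathcal E_i$, put $i$ in $S_2$ with probability $L\kappa g_i$. Every site then belongs to $S=S_1\cup S_2$ with probability $\kappa g_i$.

For any $A$ one can choose $L$ and $A'$, depending only on $A$, so that conditioning on $\mathcal E_i$ raises the mean of $\xi_i$ by at least $A\sqrt{V_i}-A'$. For large $V_i$ this follows from the central limit theorem, because the mean of a Gaussian over its top fraction $1/L$ diverges with $L$. For bounded $V_i$ it suffices that the mean is not lowered.

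Two sites of the same type enter $S$ independently unless they share a neighbor, which for adjacent sites requires a triangle. Writing $\sum'$ for a sum over sites of type 2, we obtain

$$\mathrm EK(S)\ge\kappa^2\,\mathrm E\sum_{i<j}K_{ij}g_ig_j+\kappa\,\mathrm E{\sum_i}'g_i\big(A\sqrt{V_i}-A'\big)-o(N). \qquad (16)$$

By (12) and $w^-\le1\le w^+$, the first term is at least $-C\kappa^2pF(x)^2N/x=-Cx\delta N$, up to $o(N)$.

For the second term put $I_\pm=\mathrm E\sum'g_i(U_i+2)^{\pm1/2}$. Expand the numerator $U_i$ below as a sum over bonds, keep only the satisfied ones, and apply (12) with $w^+\ge1$. A new bond at $i$ raises $U_i$ by at most one, so

$$I_+\ge\mathrm E{\sum_i}'\frac{g_iU_i}{\sqrt{U_i+1}}\ge c\,\kappa pF(x)\,I_--o(N)=cx^2I_--o(N).$$

The Cauchy-Schwarz inequality gives $I_+I_-\ge(NF(x)/2)^2-o(N^2)$, and hence $I_+\ge cxNF(x)-o(N)$. Finally, $\mathrm Eh(S)\le\kappa xF(2x)N+o(N)\le4x\delta N+o(N)$. Altogether,

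$$\mathrm ED(S)\le(Cx-cAx+A'')\,\delta N+o(N),$$

where $c,C$ do not depend on $A$, and $A''$ depends only on $A$.

Fix $A$ with $cA\ge C+2$, which fixes $L$. Then take $C_1$ so large that $x_1\ge\max(A'',24,2T)$. It follows that $\mathrm ED(S)\le-x^3N/p+o(N)$. But (8) gives $D(S)\ge\frac T2\ln W$, so (7) implies $\mathrm ED(S)\ge-Ts_+N/2-o(N)$. This contradicts $x^3\ge pTs_+$. Hence $M(x)<L$, which proves (15).

The second step shows that the spins on which two nearby samples differ have small fields. We claim that there is a constant $\delta_0>0$ such that, for $\delta\le\delta_0$ and $x\ge x_1$,

$$Y(\delta)\le CxB,\qquad B:=F(x)+\frac{p\delta^2}{x^2}. \qquad (17)$$

To prove it, consider the auxiliary probability measure

$$\rho(S)=e^{-\Psi}\exp\Big\{\frac4x\big[2K(S)-\tfrac12|h|(S)\big]\Big\}$$

on sets with $|S|\le\delta N$, and write $\rho[\cdot]$ for its average. Clearly $\Psi\ge4NY_N(\delta)/x$. By the Gibbs variational principle, the entropy of $\rho$ is at most $\rho[|h|(S)]/x+\sum_i\ln(1+g_i)$. Therefore

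$$\Psi\le\sum_ig_i+\frac8x\,\rho[K(S)]-\frac1x\,\rho[|h|(S)]. \qquad (18)$$

The functions $\phi_i=\rho(i\in S)$ and $\phi_{ij}=\rho(i,j\in S)$ are $(24/x)$-slow. They satisfy $\sum_j\phi_{ij}\le\delta N\phi_i$ and $\sum_i\phi_i\le\delta N$. Using (13) with (9) and (10), and then (14),

$$\mathrm E\rho[K(S)]\le Cp\delta\,\mathrm E\sum_i\Big(\frac1x+\beta\pi_i\Big)\phi_i+o(N)\le C\frac{p\delta^2}xN+C\delta\,\mathrm E\rho[|h|(S)]+o(N).$$

If $8C\delta\le1$, the last term is absorbed by the negative term of (18), and (17) follows. Since $Y_N$ is monotone, the restriction to rational $\delta$ is immaterial.

By (17) and (11), with high probability every set with $|S|\le\delta N$ obeys $D(S)\ge\frac12|h|(S)-CxBN$. Since $\beta/2\ge1/x$, a set which in addition has $|h|(S)>C_2xBN$ satisfies

$$e^{-2\beta D(S)}\le e^{-|h|(S)/x}\exp\big[-(C_2/2-2C)\beta xBN\big].$$

The sum of the first factor over all sets is at most $\exp\sum_ig_i\le e^{BN+o(N)}$. For a large constant $C_2$ the total weight of these sets therefore vanishes. We also have $|S|\le|h|(S)/x+e\sum_ig_i$. Thus, with $C_3=C_2+3$ and outside an event of vanishing probability,

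$$|R|\le\delta N\quad\Longrightarrow\quad |h|(R)\le C_2xBN\ \text{ and }\ |R|\le C_3BN. \qquad (19)$$

The third step bounds the distance between two samples:

$$\beta\Pr(|R|>\delta N)\le\frac C{\sqrt{p\delta}}+o(1)\qquad\text{for }\delta\ge x_1^2/p. \qquad (20)$$

Taking $\phi_i=1$ in (14) and using (9) and (11) gives $\beta\,\mathrm E\langle|R|\rangle\le CN/\sqrt p+o(N)$. By Markov's inequality this proves (20) for $\delta\ge\delta_0/2$.

For smaller $\delta$ put $x=\sqrt{p\delta}$, so that $F(x)\le C\delta$ by (15). If $\delta N<|R|\le2\delta N$, then (19) gives $|h|(R)\le Cx|R|$, and Jensen's inequality gives $\sum_{i\in R}g_i\ge c\delta N$. Now (9), (14) with $\phi_i=g_i$, and (15) yield

$$c\,\delta\,\beta\Pr(\delta N<|R|\le2\delta N)\le C\Big[\frac{F(x)}x+\frac{xF(2x)}p\Big]+o(1)\le C\frac xp+o(1).$$

Dividing by $\delta$ and summing over dyadic values of $\delta$ proves (20).

The upper bound on the entropy now follows. Take $\delta=Cx_1^2/p$, with $C$ so large that (20) gives $\Pr(|R|>\delta N)\le\frac12+o(1)$. If $\delta>\delta_0$, then trivially $s_-\le\ln2\le C\delta$. Otherwise put $x=\sqrt{p\delta}$. By (19), with probability at least $\frac12-o(1)$ the set $R$ obeys $|h|(R)\le Cx\delta N$. The number of such sets is at most

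$$e^{C\delta N}\prod_i(1+g_i)\le e^{C'\delta N}.$$

Each corresponds to two configurations $\tau$, and by (7) we may discard those whose weight exceeds $e^{-Ns_-+o(N)}$. In both cases, then,

$$s_-\le C\,\frac{x_1^2}p\le C\,\frac{T^2+(pTs_+)^{2/3}}p. \qquad (21)$$

Where $s_-=s_+$, this inequality gives $s_+\le CT^2/p$. At any other temperature we compare with such a point in $(T,2T)$; if that point exceeds $\sqrt p$, the bound $\ln2$ suffices. So $s_+\le CT^2/p$ throughout. This proves the upper bound in (3), and it also shows that $x_1\le CT$.

The last step is the matching inequality

$$F(x)\ge c\,\frac{x^2}p\qquad\text{for }C_4T\le x\le\sqrt p, \qquad (22)$$

with $C_4$ a large constant. Put $\epsilon=\min\{\delta_0,1/(4C_3)\}$ and $\eta=\min\{e^{-5},\epsilon/(5C_3)\}$. We may suppose that $M(x)<\eta$. By (11) and Jensen's inequality, $M(\sqrt p)\ge e^{-5}$. There is therefore a first point $y\in(x,\sqrt p\,]$ with $M(y)=\eta$.

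For $\delta\le\epsilon y^2/p$, apply (19) at the scale $u=\max\{x,\sqrt{p\delta/\epsilon}\}$, which lies in $[x,y]$. The event $\delta N/2<|R|\le\delta N$ has vanishing probability unless $\delta/2\le C_3(F(u)+\epsilon\delta)$, which implies $\delta\le4C_3F(u)$. If $u>x$ this is impossible, since then $F(u)\le\eta\delta/\epsilon$. Covering by dyadic intervals, we conclude that

$$\Pr\big(4C_3F(x)N<|R|\le\epsilon y^2N/p\big)\to0.$$

The remaining sizes are controlled by (20). The large ones satisfy $\beta\Pr(|R|>\epsilon y^2N/p)\le C/y+o(1)$. For the small ones, use the trivial bound below $x_1^2N/p$ and sum (20) dyadically above it, to get

$$\beta\,\mathrm E\big\langle|R|\,1_{|R|\le4C_3F(x)N}\big\rangle\le C\theta N+o(N),\qquad\theta:=\sqrt{F(x)/p}+T/p.$$

Let $\Phi(k)=\sum_{h\le k}P(h)$. Splitting the formula (9) for $\pi_i$ according to these three ranges gives

$$\frac\beta N\,\mathrm E\sum_i\pi_i1_{h_i\le k}\le\frac Cy\,\Phi(k)+C\theta+o(1). \qquad (23)$$

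Next apply (12) to $\phi_{ij}=1_{h_i\le k}+1_{h_j\le k}$ with $k\ge0$, subtract the two identities, and use (10). The result is

$$\frac2p\sum_{h\le k}hP(h)\le-P(k)-P(k+1)+\frac{C\beta}N\,\mathrm E\sum_i\pi_i1_{h_i\le k+1}+o(1).$$

By (11) the left side is at least $-T/p$. Hence (23) gives

$$\Phi(k+1)-\Phi(k)\le\frac Cy\,\Phi(k+1)+C\theta. \qquad (24)$$

The initial value satisfies $\Phi(0)\le F(x_1)\le CT^2/p\le Cy\theta$, and $y\ge2C$ when $C_4$ is large. Iterating (24) gives $\Phi(\ell y)\le C_\ell\,y\theta$ for any fixed $\ell$.

Writing $n(u)=\sum_{|h|\le u}P(h)$, we also have, for all $u$ and $\ell$,

$$F(u)\le n(\ell u)+e^{-\ell/2}F(2u). \qquad (25)$$

Take $u=y$, and use (15) to choose a constant $\ell$ that makes the last term at most $F(y)/2$. Then $\eta y^2/(2p)\le C_\ell\,y\theta$, and so

$$x\le y\le C\big(\sqrt{pF(x)}+T\big).$$

The constant here does not depend on $C_4$. Taking $C_4\ge2C$ proves (22).

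We now return to the original law. Since $n(x)\le eF(x)$, (15) gives $n(x)\le Cx^2/p$ for $x\ge CT$. Using (25) with $u=x/\ell$ and $\ell$ a large constant, (15) and (22) give $n(x)\ge cx^2/p$ for $CT\le x\le\sqrt p$. These bounds hold with the same constants for every subsequence and every point $z$ of the support. A violation of (4) with nonvanishing probability would produce a point $z$ contradicting them, once the constants are relaxed by a factor of two. This proves (4).

For the lower bound in (3), the chain rule shows that $Ns_N(T)$ is at least the sum over $i$ of the entropy of $\sigma_i$ conditioned on all the other spins. A site with $|h_i|\le CT$ contributes at least a positive constant. If $CT\le\sqrt p$, then (4) with $x=CT$ gives $s_N(T)\ge cT^2/p$. If $CT>\sqrt p$, we use instead $n(10\sqrt p)\ge\frac12$, which follows from (11). This completes the proof of (3).

It remains to treat $T=0$. The entropy is nondecreasing in $T$, so $s_N(0)\le s_N(1)$, and the first part of (5) follows from (3) with $T_0=1$.

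For the second part, observe that the proof of (15) used (12) only through $w^-\le1\le w^+$. These inequalities say that adding a satisfied bond does not decrease $W$, and adding an unsatisfied one does not increase it. Both statements survive the limit $\beta\to\infty$ at fixed $N$, and in a ground state $D(S)\ge0$. The same proof therefore gives $M(x)\le C$ for $x$ above an absolute constant. Monotonicity of $n_N$ extends the resulting bound to all $x\ge1$.

To prove (6), note that the chain rule gives $\mathrm Es_N(0)\ge\Pr(h_N=0)\ln2$. Let $K'$ be the array on the first $N-1$ sites. Suppose that site $N$ has exactly $k$ satisfied bonds, to $i_1,\dots,i_k$, and $k$ unsatisfied bonds, to $j_1,\dots,j_k$. For $S\subset\{1,\dots,N-1\}$ put $\Delta(S)=\sum_l(1_{i_l\in S}-1_{j_l\in S})$. Then (8) reads

$$W(K)^{-1}=\sum_Se^{-2\beta D'(S)}\,2\cosh(2\beta\Delta(S)),$$

where $D'$ is computed from $K'$.

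Restrict to the case where the pairs $i_lj_l$ are vacant in $K'$, and let $K''$ be $K'$ with an unsatisfied bond added on each of them. Since $|\Delta(S)|$ is at most the number of these pairs separated by $S$, we have $2W(K)\ge W(K'')$. This inequality also holds in the limit $\beta\to\infty$.

Now sum over $K'$ and over the ordered lists of neighbors, which counts each neighborhood $k!^2$ times. An array $K''$ with $m$ unsatisfied bonds arises once for each ordered choice of $k$ disjoint oriented bonds among them. With high probability there are $(2m)^k(1-o(1))$ such choices. Moreover, $2m$ is the number of bonds plus $H$, so $2m\ge\frac12pN(1-4/\sqrt p-o(1))$ with high probability. For $p\ge64$ it follows that

$$\Pr(h_N=0)\ge(1-o(1))\,\frac{e^{-p}}{k!^2}\Big(\frac p{2N}\Big)^k\mathrm E(2m)^k\ge\Big[e^{-p/2}\frac{(p/2)^k}{k!}\Big]^2\Big(1-\frac4{\sqrt p}\Big)^k-o(1), \qquad (26)$$

where the expectation refers to the system of $N-1$ spins. The choice $k=\lfloor p/2\rfloor$ gives at least $(c/p)e^{-4\sqrt p}$. For $p<64$ isolated sites suffice, and (6) is proved.

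Thus the discrete solution examined in [2] overestimates the zero temperature entropy by a factor at least of order $p$. The true large connectivity limit is zero, and the laws $s\propto T^2$ and $n(x)\propto x^2$ predicted for the SK model already hold, up to constants, at finite connectivity. The rate $1/p$ is exact at every fixed positive temperature. We have not shown that it is exact at $T=0$, as the data of [4] suggest, because the constants in (10) degenerate when $T_0\to0$. Closing the gap between (5) and (6) remains open.
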